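# Short proofs of Mihai's theorems on odd symplectic flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihai computed the automorphism groups of the odd symplectic Grassmannians and proved a Borel–Weil theorem for the odd symplectic group. We give short, self-contained proofs of both theorems, treating even and odd dimensions together. The first follows from the adjunction formula and linear algebra. The second follows from Serre's normality criterion and Schur–Weyl duality.

## 1. Introduction

### The theorems

Let $E$ be a complex vector space of dimension $N\ge1$, and put $n=\lfloor N/2\rfloor$ and $m=N-n$. Let $\omega$ be an alternating form on $E$ of maximal rank $2n$. Its kernel $R$ has dimension $0$ or $1$, and its maximal isotropic subspaces have dimension $m$. Let $\mathrm{Sp}_N\subset \mathrm{GL}(E)$ be the stabilizer of $\omega$, and let $X_k$ be the variety of isotropic $k$-dimensional subspaces of $E$. In particular $X_1=\mathbb P(E)$.

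**Theorem A.** *For $2\le k\le n$, the natural map $\mathrm{Sp}_N/\{\pm1\}\to\operatorname{Aut}(X_k)$ is an isomorphism.*

Let $F$ be the variety of isotropic flags $V_1\subset\dots\subset V_m$ with $\dim V_i=i$, and let $0=T_0\subset T_1\subset\dots\subset T_m$ be its tautological bundles. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)$ of $d$, put
$$L_\lambda=\bigotimes_{i=1}^m\big((T_i/T_{i-1})^*\big)^{\otimes\lambda_i}.$$
Let $E^{\langle d\rangle}\subset E^{\otimes d}$ be the common kernel of all contractions of two factors with $\omega$. Let $c_\lambda\in\mathbb C[\mathfrak S_d]$ be a Young symmetrizer, scaled to be idempotent, so that $S_\lambda E=c_\lambda E^{\otimes d}$. Following Weyl for even $N$ and Proctor [Pr] for odd $N$, set
$$S_{\langle\lambda\rangle}E=S_\lambda E\cap E^{\langle d\rangle}.$$

**Theorem B.** *As $\mathrm{Sp}_N$-modules, $H^0(F,L_\lambda)\cong(S_{\langle\lambda\rangle}E)^*$.*

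These are the two main theorems of Mihai's paper [M]. For even $N$ they are classical.

### Previous proofs

I know of two proofs of Theorem A for odd $N$.

* **Mihai [M, §5]** computes the Picard group from a cell decomposition and proves linear normality using a Koszul complex, a plethysm formula and Bott's theorem. He then studies a Fano scheme of linear spaces in $X_k$ and identifies one component with a blow-up of $X_{k-1}$. He distinguishes the components by dimension, or by singular cohomology when $n=k=3$, and descends automorphisms from $X_k$ to $X_{k-1}$.
* **Pasquier [Pa, Theorem 1.11 and Proposition 1.12]** treats $X_k$ as a member of a class of horospherical varieties. He uses Borel–Weil on normal bundles, two blow-ups, Blanchard's theorem, the known groups $\operatorname{Aut}^0(G/P)$, and the conjugacy of Levi subgroups.

For Theorem B with odd $N$, the only proof I know is that of [M, §6]. It realizes $F$ as a Schubert variety and invokes the description of sections by Demazure modules. It then compares two branching theorems, due to Shtepin and to Proctor.

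### What is new

The statements are Mihai's. The contribution here is a pair of proofs that need none of the machinery just listed and have no exceptional cases.

For Theorem A, the canonical class shows that an automorphism preserves $\dim(V\cap W)$. This purely set-theoretic property passes from $X_k$ to $X_{k-1}$ by linear algebra. Regularity therefore has to be checked only once, on $\mathbb P(E)$, where an explicit formula gives it.

For Theorem B, both sides are identified with the same space of functions on the variety $Z$ of isotropic $m$-tuples. No representation theory of a symplectic group is used.

Several ideas are borrowed. Graph distance and descent through "stars" go back to Chow [C]. They were developed for nondegenerate polar spaces in [PPZ] and [LPW], and the latter also uses non-isotropic adjacent pairs to recognize stars. Those results do not cover odd $N$, where the form is degenerate. The final rescaling in §3 is as in [M]. For even $N$, the variety $Z$ and its resolution are well known; see [SSW, §3] and [SW, §3.1]. In [SW] the symplectic Borel–Weil theorem is used to compute $\mathbb C[Z]$. We argue in the opposite direction, and observe that the argument also works for $n+1$ vectors in dimension $2n+1$.

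### Standard facts used

Besides basic algebraic geometry, we use the following.

1. The canonical bundle of $\mathrm{Gr}(k,E)$ is $\mathcal O(-N)$. Its lines in the Plücker embedding are the pencils $\{Y:U\subset Y\subset D\}$ with $\dim U=k-1$ and $\dim D=k+1$ [Har, Lecture 6].
2. For a smooth subvariety $X$ of a smooth variety $Y$, one has $K_X=K_Y|_X\otimes\det\mathcal N_{X/Y}$ [H, II.8.20].
3. A complete intersection in affine space that is regular in codimension one is normal [H, II.8.23]. Removing a closed set of codimension at least two changes neither the sections of a line bundle on a normal variety nor the Picard group of a smooth variety.
4. Schur–Weyl duality [FH, §§6.1, 15.3]: for $M=\mathbb C^m$,
$$M^{\otimes d}=\bigoplus_\nu\,[\nu]\otimes S_\nu M,$$
summed over the partitions $\nu$ of $d$ with at most $m$ parts. Here $[\nu]=\mathbb C[\mathfrak S_d]c_\nu$, and $S_\nu M$ is the irreducible $\mathrm{GL}(M)$-module of highest weight $\nu$.

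## 2. The isotropy equations

**Lemma 1.** *The map $\mu:E^s\to\mathbb C^{\binom s2}$, $\mu(v)=(\omega(v_i,v_j))_{i<j}$, is a submersion at $v$ whenever the images $\bar v_1,\dots,\bar v_s$ in $E/R$ span a space of dimension at least $s-1$.*

*Proof.* A linear relation among the components of $d\mu_v$ is an alternating matrix $(c_{ij})$ such that $\sum_{i,j}c_{ij}\,\omega(x_i,v_j)=0$ for all $x\in E^s$. This says that $\sum_jc_{ij}\bar v_j=0$ for each $i$. So the rows of the matrix lie in a space of dimension at most one. An alternating matrix has even rank, so the matrix is zero. ∎

Since $\dim R\le1$, the lemma applies to every linearly independent tuple. Hence $\omega$, viewed as a section of $\Lambda^2T^*$ on $\mathrm{Gr}(k,E)$, vanishes transversally; here $T$ is the tautological bundle. Thus, for $k\le m$,
$$X_k\text{ is smooth of dimension }k(N-k)-\tbinom k2,\text{ with normal bundle }\Lambda^2T^*.\tag{1}$$

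## 3. Proof of Theorem A

If $U$ is isotropic and $\dim U<n$, then $\dim U^\perp\ge N-\dim U>m$. Therefore
$$U^\perp\text{ is not isotropic.}\tag{2}$$

**Lemma 2.** *If $U,W$ are isotropic and $\dim U\le k\le n$, there is $V\in X_k$ with $V\supset U$ and $V\cap W=U\cap W$.*

*Proof.* It suffices to enlarge $U$ by one dimension when $\dim U<n$. If $U^\perp\subset U+W$, then $U^\perp=U+(W\cap U^\perp)$ is isotropic, contrary to (2). So we can add to $U$ a vector of $U^\perp\setminus(U+W)$. ∎

Applying the lemma twice gives the following, for isotropic $U,U'$ of dimension at most $k\le n$:
$$U\cap U'=V\cap V'\quad\text{for some }V,V'\in X_k\text{ with }V\supset U,\ V'\supset U'.\tag{3}$$
In particular $U$ itself is the intersection of two members of $X_k$.

For $V,W\in X_k$ put $\delta(V,W)=k-\dim(V\cap W)$. Call $V,W$ *adjacent* if $\delta(V,W)=1$. An *isometry* is a bijection of the set $X_k$ preserving $\delta$.

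**Lemma 3.** *For $2\le k\le n$, every automorphism of $X_k$ is an isometry.*

*Proof.* Since $\det\Lambda^2T^*=\mathcal O(k-1)$, adjunction and (1) give
$$K_{X_k}=\mathcal O(k-1-N),\qquad k-1-N\ne0.$$
An automorphism preserves $K_{X_k}$. So it preserves the degrees of curves, and hence permutes the lines of $X_k$.

Distinct points of a line are adjacent. Conversely, if $V,W\in X_k$ are adjacent, then $V+W\subset(V\cap W)^\perp$, so the pencil through them lies in $X_k$. Thus automorphisms preserve adjacency.

It remains to see that $\delta$ is the distance in the adjacency graph. Along an edge, $\delta(\cdot,W)$ changes by at most one. If $V\ne W$, choose $w\in W\setminus V$ and a hyperplane $U$ of $V$ with $V\cap W\subset U\subset w^\perp$. Then $U+\mathbb Cw$ is isotropic, adjacent to $V$, and strictly closer to $W$. ∎

**Lemma 4.** *For $2\le k\le n$ and every isometry $g$ of $X_k$, there is an isometry $g'$ of $X_{k-1}$ such that $U\subset V\iff g'U\subset gV$.*

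*Proof.* The *star* of $U\in X_{k-1}$ is $\Sigma(U)=\{V\in X_k:V\supset U\}$. We characterize stars in terms of $\delta$. For adjacent $V,W\in X_k$, put $U=V\cap W$, $D=V+W$ and
$$C(V,W)=\{Y\in X_k:\ \delta(Y,V)\le1,\ \delta(Y,W)\le1\}.$$
If such a $Y$ does not contain $U$, then $Y\cap V$ and $Y\cap W$ are distinct hyperplanes of $Y$, so $Y\subset D$. Hence
$$C(V,W)=\Sigma(U)\cup\{Y\in X_k:Y\subset D\}.$$

* Suppose $D$ is not isotropic. Then $\omega$ induces a nonzero form on $D/U$. A hyperplane of $D$ not containing $U$ maps onto $D/U$, so it is not isotropic. Thus $C(V,W)=\Sigma(U)$, which has diameter $1$.
* Suppose $D$ is isotropic. Lemma 2 gives $Y\in\Sigma(U)$ with $Y\cap D=U$. Since $U\neq0$, some hyperplane $Y'$ of $D$ does not contain $U$. Both $Y$ and $Y'$ lie in $C(V,W)$, and $Y\cap Y'=U\cap Y'$, so $\delta(Y,Y')=2$.

Every star $\Sigma(U)$ arises in the first case: by (2), we can take $V=U+\mathbb Cv$ and $W=U+\mathbb Cw$ with $v,w\in U^\perp$ and $\omega(v,w)\ne0$. So *the stars are exactly the sets $C(V,W)$ of diameter $1$*, and $g$ permutes them.

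By (3), $\Sigma(U)$ determines $U$. Hence $g\Sigma(U)=\Sigma(g'U)$ defines a bijection $g'$ of $X_{k-1}$. It is an isometry because, again by (3),
$$\dim(U\cap U')=\min\{\dim(V\cap V'):V\in\Sigma(U),\ V'\in\Sigma(U')\}.\qquad∎$$

**Proof of Theorem A.** Let $g\in\operatorname{Aut}(X_k)$. Lemma 3 and repeated use of Lemma 4 give a bijection $h$ of $\mathbb P(E)$ with
$$p\subset V\iff hp\subset gV\qquad(p\in\mathbb P(E),\ V\in X_k).\tag{4}$$
Since $k\ge2$, two points are orthogonal exactly when they lie in a common member of $X_k$. So $h$ preserves orthogonality in both directions. In particular it preserves $\Omega=\mathbb P(E)\setminus\mathbb P(R)$.

*The map $h$ is regular on $\Omega$.* Fix $u\in E\setminus R$, and use (3) to write $\mathbb Cu=V\cap W$ with $V,W\in X_k$. For $v\in E$ with $\omega(u,v)=1$, the transvection
$$\tau_v(x)=x+\omega(x,v-u)\,(v-u)$$
lies in $\mathrm{Sp}_N$ and sends $u$ to $v$. By (4),
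$$h(\mathbb Cv)=g(\tau_vV)\cap g(\tau_vW).$$
The two subspaces on the right depend regularly on $v$, and their intersection has constant dimension one. So $h$ is regular on the affine chart $\omega(u,\cdot)\ne0$. These charts cover $\Omega$. The same argument applies to $h^{-1}$, so $h|_\Omega$ is an automorphism.

*The map $h$ is linear.* The complement of $\Omega$ is at most one point, and $N\ge4$. So $\operatorname{Pic}\Omega=\mathbb Z$, its only generator with nonzero sections is $\mathcal O(1)$, and $H^0(\Omega,\mathcal O(1))=E^*$. Therefore $h^*\mathcal O(1)\cong\mathcal O(1)$, and $h|_\Omega$ is induced by some $a\in\mathrm{GL}(E)$. Both $a$ and $h$ fix the omitted point, if there is one. By (4), $gV=aV$ for all $V\in X_k$.

The polynomials $\omega(x,y)$ and $\omega(ax,ay)$ on $E\times E$ have the same zeros. They are irreducible, being bilinear of rank greater than one, so they are proportional. After rescaling, $a\in\mathrm{Sp}_N$. This proves surjectivity.

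Finally, an element of $\mathrm{Sp}_N$ acting trivially on $X_k$ fixes every point of $\mathbb P(E)$, by (3). It is therefore a scalar, hence $\pm1$. ∎

In characteristic zero a bijective homomorphism of algebraic groups is an isomorphism, so this also identifies $\operatorname{Aut}(X_k)$ as an algebraic group.

## 4. Proof of Theorem B

Put $M=\mathbb C^m$ and identify $E^m$ with $\operatorname{Hom}(M,E)$. Let
$$A=\mathbb C[E^m]\big/\big(\omega(v_i,v_j):i<j\big),\qquad Z=\operatorname{Spec}A.$$
The group $\mathrm{GL}(M)$ acts on $A$ by $(bf)(v)=f(vb)$, commuting with $\mathrm{Sp}_N$. Let $B\subset\mathrm{GL}(M)$ be the upper triangular subgroup. Let $A^\lambda$ be the space of $f\in A$ with
$$f(vb)=b_{11}^{\lambda_1}\cdots b_{mm}^{\lambda_m}\,f(v)\qquad(b\in B),\tag{5}$$
that is, the highest weight vectors of weight $\lambda$. We show that both sides of Theorem B are isomorphic to $A^\lambda$. All identifications below commute with $\mathrm{Sp}_N$.

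Let $Z^\circ\subset Z$ be the open set where $\bar v_1,\dots,\bar v_m$ span a subspace of $E/R$ of the largest possible dimension, $n$.

**Lemma 5.** *The scheme $Z$ is normal, and the restriction $A\to\mathcal O(Z^\circ)$ is bijective.*

*Proof.* Since $n\ge m-1$, Lemma 1 shows that $Z^\circ$ is smooth of codimension $\binom m2$ in $E^m$.

For $0\le r\le n$, consider the locus in $Z$ where the $\bar v_i$ span a space of dimension $r$. It is a dense open subset of a vector bundle of rank $m(r+\dim R)$ over the variety of isotropic $r$-spaces of $E/R$. By (1), applied to $E/R$, its dimension is
$$d_r=r(2n-r)-\tbinom r2+m(r+\dim R).$$
For $1\le r\le n$ we have $d_r-d_{r-1}=2n+m-3r+2\ge2$. So $\dim(Z\setminus Z^\circ)\le\dim Z^\circ-2$.

As $Z$ is defined by $\binom m2$ equations, it is a complete intersection, regular in codimension one. Hence it is normal, and functions on $Z^\circ$ extend uniquely to $Z$. ∎

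**Lemma 6.** $H^0(F,L_\lambda)\cong A^\lambda$.

*Proof.* Let
$$\widetilde Z=\{(V,v):V\in X_m,\ v\in V^m\}.$$
This is a vector bundle over $X_m$, so it is smooth by (1). The projection $\widetilde Z\to Z$ is an isomorphism over $Z^\circ$, where necessarily $V=R+\langle v_1,\dots,v_m\rangle$. The preimage of $Z^\circ$ is dense in each fibre of the bundle. Thus in
$$A\longrightarrow\mathcal O(\widetilde Z)\longrightarrow\mathcal O(Z^\circ)$$
the second map is injective, and the composite is bijective by Lemma 5. So $A=\mathcal O(\widetilde Z)$.

Let $\Phi\subset\widetilde Z$ be the dense open set where $v$ is a basis of $V$. Sending a basis to its flag makes $\Phi$ a principal $B$-bundle over $F$. Evaluation on $v_1^{\otimes\lambda_1}\otimes\dots\otimes v_m^{\otimes\lambda_m}$ identifies the sections of $L_\lambda$ with the regular functions $f$ on $\Phi$ satisfying (5). It remains to extend each such $f$ to $\widetilde Z$.

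Near a point of $\widetilde Z$ where $v_1,\dots,v_{m-1}$ are independent, complete them to a basis of $V$ by a local section $w$ of the tautological bundle. Write $v_m=tw+\sum_{i<m}t_iv_i$, with regular coefficients. Where $t\ne0$, equation (5) gives
$$f(v_1,\dots,v_m)=t^{\lambda_m}f(v_1,\dots,v_{m-1},w).$$
Since $\lambda_m\ge0$, the right side is regular also where $t=0$. The remaining locus, where $v_1,\dots,v_{m-1}$ are dependent in the $m$-dimensional space $V$, is empty or of codimension two. So $f$ extends to all of $\widetilde Z$, and (5) persists by density. ∎

**Lemma 7.** $A^\lambda\cong(S_{\langle\lambda\rangle}E)^*$.

*Proof.* Taking $b$ scalar in (5) shows that $A^\lambda$ lies in the degree $d$ part $A_d$. The homogeneous polynomials of degree $d$ on $\operatorname{Hom}(M,E)$ form the space of coinvariants
$$\operatorname{Sym}^d(E^*\otimes M)=\big((E^*)^{\otimes d}\otimes M^{\otimes d}\big)_{\mathfrak S_d}.$$
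Here $\theta\otimes u_1\otimes\dots\otimes u_d$, for a $d$-linear form $\theta$ on $E$, gives the polynomial $v\mapsto\theta(vu_1,\dots,vu_d)$.

The degree $d$ part of the ideal defining $A$ is the image of $J\otimes M^{\otimes d}$, where $J$ is spanned by the $d$-linear forms having some $\omega(x_i,x_j)$ as a factor. This $J$ is the sum of the images of the transposed contractions, so it is the annihilator of $E^{\langle d\rangle}$. Hence, by Schur–Weyl duality,
$$A_d=\big((E^{\langle d\rangle})^*\otimes M^{\otimes d}\big)_{\mathfrak S_d}
=\bigoplus_\nu\big((E^{\langle d\rangle})^*\otimes[\nu]\big)_{\mathfrak S_d}\otimes S_\nu M.$$
Each $S_\nu M$ has a single highest weight line, of weight $\nu$. Taking highest weight vectors of weight $\lambda$ and dualizing, we get
$$(A^\lambda)^*\cong\operatorname{Hom}_{\mathfrak S_d}\big([\lambda],E^{\langle d\rangle}\big)\cong c_\lambda E^{\langle d\rangle}=c_\lambda E^{\otimes d}\cap E^{\langle d\rangle}.$$
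The last equality holds because $c_\lambda$ is idempotent and preserves $E^{\langle d\rangle}$. The right side is $S_{\langle\lambda\rangle}E$. ∎

Lemmas 6 and 7 prove Theorem B. ∎
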